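\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}

\title[A short proof of the two-phase Euler limit]
{From a BGK mixture to the two-phase Euler equations: \\ A short proof of the hydrodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathbb I}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\intr}{\int_{\R^n}}
\newcommand{\iintr}{\iint_{\Omega\times\R^n}}
\newcommand{\calM}{\mathcal M}
\newcommand{\calF}{\mathcal F}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We give a short, self-contained proof of the theorem of Cho, Choi, Hwang, and Song on the convergence of a BGK-type model for a binary mixture to the isentropic two-phase Euler equations. The known proof rests on a weighted $L^1$ stability estimate for truncated Maxwellians, which is obtained by lifting and rearrangement. We avoid that estimate altogether. Young's inequality, applied to a translated and to a stretched equilibrium, bounds the two velocity moments that are needed, and one Gr\"onwall argument finishes the proof. The same argument covers every adiabatic exponent allowed by the model. For sufficiently well-prepared data, it improves the rate in relative entropy from $\e^{1/4}$ to $\e$.
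\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

When collisions in a mixture of two gases are frequent, the components move with nearly the same velocity. In the isentropic regime, the mixture is then described by the \emph{two-phase Euler equations}: a continuity equation for each species, and one momentum equation driven by the sum of the partial pressures. This paper concerns the derivation of that system from a kinetic model.

For a single gas, Bouchut \cite{B99} constructed relaxation models of Bhatnagar--Gross--Krook (BGK) type \cite{BGK54} whose equilibria are compactly supported minimizers of a kinetic entropy. Berthelin and Vasseur \cite{BV05} justified the limit to isentropic gas dynamics, up to the formation of shocks, by the relative entropy method of Dafermos and DiPerna \cite{D79,Di79}. The difficult step in their approach is the estimate
\begin{equation}\label{BV}
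\intr |v|^2\,|f-\calM|\,dv\le C\big(\rho^{\gamma/2}\sqrt D+D\big),
\end{equation}
written here in the frame moving with the gas, where $\calM$ is the equilibrium associated with $f$ and $D$ is the difference of their entropies. It was proved in \cite{BV05} for $\gamma=\frac{n+2}{n}$ by a rearrangement argument. Koo and Song \cite{KS24} reached smaller exponents by lifting $f$ to a characteristic function in one more variable. Recently, Carrillo and Koo \cite{CK26} combined lifting and radialization to treat general pressure laws.

For two species, Cho, Choi, Hwang, and Song \cite{CCHS25} introduced the model recalled below and proved that it converges to the two-phase Euler equations, with rate $\e^{1/4}$ in relative entropy \cite[Theorem 4.1]{CCHS25}. They compute the relative flux of the limit system, bound it by a case analysis on the densities following Mellet and Vasseur \cite{MV08}, and quote \eqref{BV} for the kinetic error.

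Let us describe the model. Fix particle masses $m_i>0$ and exponents $1<\gamma_i\le\frac{n+2}{n}$, $i=1,2$. The partial pressures and internal energies are
\[
p_i(r):=m_i^{\frac n2(\gamma_i-1)}r^{\gamma_i},\qquad s_i(r):=\frac{p_i(r)}{\gamma_i-1},
\qquad\text{so that}\qquad rs_i'-s_i=p_i,\quad rs_i''=p_i'.
\]
The truncated Maxwellian with density $r\ge0$ and velocity $b\in\R^n$ is
\[
\calM_i[r,b](v):=c_i\big(2s_i'(r)-m_i|v-b|^2\big)_+^{d_i/2},
\]
where $y_+^0$ stands for $\mathbf 1_{y>0}$ and
\[
d_i:=\frac2{\gamma_i-1}-n\ge0,\qquad
c_i:=\Big(\frac{2\gamma_i}{\gamma_i-1}\Big)^{-\frac1{\gamma_i-1}}
\frac{\Gamma\big(\frac{\gamma_i}{\gamma_i-1}\big)}{\pi^{n/2}\,\Gamma\big(\frac{d_i}2+1\big)}.
\]
The distributions $f_i^\e(t,x,v)\ge0$, with $x\in\Omega=\T^n$ and $v\in\R^n$, solve
\begin{equation}\label{main}
\pa_tf_i^\e+v\cdot\nabla_xf_i^\e=\frac1\e\big(\calM_i^\e-f_i^\e\big),\qquad \calM_i^\e:=\calM_i[n_i^\e,u^\e],\qquad i=1,2.
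\end{equation}
Here $\e>0$ is the Knudsen number, and
\[
n_i^\e:=\intr f_i^\e\,dv,\qquad \rho^\e:=m_1n_1^\e+m_2n_2^\e,\qquad
\rho^\e u^\e:=\sum_{i=1}^2m_i\intr vf_i^\e\,dv,
\]
with $u^\e=0$ where $\rho^\e=0$. As in \cite[Section 4]{CCHS25}, both collision frequencies equal one. The kinetic entropy is $H(f,v):=h_1(f_1,v)+h_2(f_2,v)$, where
\[
h_i(z,v):=\frac{m_i}2|v|^2z+\Psi_i(z),\qquad
\Psi_i(z):=\begin{cases}
\dfrac{z^{1+2/d_i}}{2c_i^{2/d_i}(1+2/d_i)}&\text{if }d_i>0,\\[3mm]
\infty\cdot\mathbf 1_{z>c_i}&\text{if }d_i=0.
\end{cases}
\]

Our purpose is to prove the convergence theorem without \eqref{BV}. The limit does not require a norm of $f_i^\e-\calM_i^\e$. It requires only two signed moments of this difference, the diffusion flux and the stress, and the entropy minimization principle already controls both. Comparing $f_i^\e$ with a \emph{translated} equilibrium bounds the flux, and comparing it with a \emph{stretched} equilibrium bounds the stress. This takes a few lines, and the endpoint $d_i=0$ needs no separate treatment. Two smaller simplifications follow. One test function replaces the Hessian and Jacobian computations for the limit system, and the arithmetic--geometric mean inequality replaces the case analysis on the densities. No result from the works above is used in the proof.

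Several ingredients are well known. Measuring the kinetic entropy relative to the equilibrium of the limit flow is the approach of Yau \cite{Y91} and, for the Boltzmann equation, of Saint-Raymond \cite{SR09}. Absorbing the error into the dissipation, which is the source of the rate $\e$, is done in \cite{T05,BTV09} and, for the nonisothermal BGK model under a priori bounds, by Alves \cite{A26}. Young's inequality with a free parameter is a standard way to bound moments by entropy \cite{BGL93}. Finally, our inequality \eqref{affine} is Bouchut's minimization principle after an affine change of variables. It is closely related to the moment--entropy inequalities of \cite{LYZ04,JV07}, whose Gaussian counterpart underlies the ellipsoidal BGK model \cite{ALPP00}. What we contribute is the observation that this inequality can take the place of \eqref{BV}.

Section \ref{sec_pre} contains the bounds on the flux and the stress. In Section \ref{sec_re}, we state the convergence theorem, compare it with \cite[Theorem 4.1]{CCHS25}, and prove it. Appendix \ref{app} evaluates the two integrals that depend on the value of $c_i$.

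\section{Structural estimates: Entropy gap and velocity moments}\label{sec_pre}

\subsection{One species}
In this subsection we omit the index $i$. For $y\in\R$, the concave function $z\mapsto yz-\Psi(z)$ attains its maximum over $z\ge0$ at $z=c(2y)_+^{d/2}$. Evaluating it there gives Young's inequality
\begin{equation}\label{young}
\Psi(z)\ge yz-\Psi^*(y),\qquad \Psi^*(y):=\frac c{d+2}(2y)_+^{1+d/2},
\end{equation}
for every $d\ge0$. A beta integral, computed in Appendix \ref{app}, shows that
\begin{equation}\label{norm}
\intr\calM[r,0]\,dv=r,\qquad \intr\Psi^*\Big(s'(r)-\frac m2|v|^2\Big)\,dv=p(r).
\end{equation}
Equality holds in \eqref{young} for $y=s'(r)-\frac m2|v|^2$ and $z=\calM[r,0](v)$. Hence $\intr h(\calM[r,0],v)\,dv=rs'(r)-p(r)=s(r)$. Since $\calM[r,0]$ is even, a translation gives
\begin{equation}\label{eq_ent}
\intr v\,\calM[r,b]\,dv=rb,\qquad \intr h(\calM[r,b],v)\,dv=\frac m2r|b|^2+s(r).
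\end{equation}

The next lemma is our substitute for \eqref{BV}. Matrices are measured in the operator norm.

\begin{lemma}\label{lem_key}
Let $g\ge0$ satisfy $g+h(g,v)\in L^1(\R^n)$, and set
\[
r:=\intr g\,dv,\quad j:=\intr vg\,dv,\quad P:=m\intr v\otimes v\,g\,dv,\quad \delta:=\intr h(g,v)\,dv-s(r).
\]
Then $\delta\ge0$ and, for every $0<\tau\le\frac12$,
\[
|j|\le\frac\delta{m\tau}+\frac{\tau r}2,\qquad |P-p(r)\I|\le\frac{2\delta}\tau+2\tau p(r).
\]
\end{lemma}

\begin{proof}
Let $A$ be an affine map of $\R^n$ with Jacobian determinant $J>0$. We take $z=g(v)$ and $y=s'(r)-\frac m2|Av|^2$ in \eqref{young} and integrate. By \eqref{norm}, the integral of $\Psi^*(y)$ is $p(r)/J$. As $rs'(r)=s(r)+p(r)$, we obtain
\begin{equation}\label{affine}
\delta+\frac m2\intr\big(|Av|^2-|v|^2\big)g\,dv\ge\Big(1-\frac1J\Big)p(r).
\end{equation}
The identity map gives $\delta\ge0$. Now let $e$ be any unit vector. The translation $Av=v-\tau e$ gives
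\[
m\tau\,e\cdot j\le\delta+\frac m2\tau^2r,
\]
which is the first bound. For the second, let $\sigma=\pm\tau$, and let $A$ be the linear map that multiplies $e$ by $\sqrt{1+\sigma}$ and fixes $e^\perp$. Then $|Av|^2-|v|^2=\sigma(e\cdot v)^2$ and $J=\sqrt{1+\sigma}$. The binomial series gives $(1+\sigma)^{-1/2}\le1-\frac\sigma2+\sigma^2$ for $|\sigma|\le\frac12$, so \eqref{affine} yields
\[
\delta+\frac\sigma2\,e\cdot Pe\ge\Big(\frac\sigma2-\sigma^2\Big)p(r).
\]
The two signs together give $\frac\tau2|e\cdot(P-p(r)\I)e|\le\delta+\tau^2p(r)$. Since $P$ is symmetric, the second bound follows.
\end{proof}

\subsection{The mixture}
At a point $(t,x)$ where $f^\e=(f_1^\e,f_2^\e)$ has finite mass and entropy, let $j_i$, $P_i$, and $\delta_i$ be the quantities that Lemma \ref{lem_key} associates with $g(v)=f_i^\e(v+u^\e)$. Thus
\[
j_i=\intr(v-u^\e)f_i^\e\,dv,\qquad P_i=m_i\intr(v-u^\e)\otimes(v-u^\e)f_i^\e\,dv,
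\]
and $m_1j_1+m_2j_2=0$ by the definition of $u^\e$. Expanding $|v|^2$ around $u^\e$, we therefore find
\begin{equation}\label{H_split}
\intr H(f^\e,v)\,dv=\frac{\rho^\e}2|u^\e|^2+\sum_{i=1}^2\big(s_i(n_i^\e)+\delta_i\big).
\end{equation}
Together with \eqref{eq_ent}, this identifies the entropy dissipation:
\begin{equation}\label{D}
D^\e:=\sum_{i=1}^2\intr\big(h_i(f_i^\e,v)-h_i(\calM_i^\e,v)\big)\,dv=\delta_1+\delta_2\ge0.
\end{equation}

\begin{remark}
It matters that $D^\e$ is split in the moving frame. The $i$th integral in \eqref{D} equals $\delta_i+m_iu^\e\cdot j_i$ and, contrary to \cite[Remark A.1]{CCHS25}, it can be negative. For $f_1^\e=\calM_1[1,0]$ and $f_2^\e=\calM_2[1,b]$ with $b\ne0$, the first one equals $-\frac{m_1}2|u^\e|^2<0$.
\end{remark}

\section{Hydrodynamic limit: Kinetic relative entropy}\label{sec_re}

The limit of \eqref{main} is the two-phase Euler system
\begin{equation}\label{euler}
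\begin{split}
&\pa_tn_i+\nabla_x\cdot(n_iu)=0,\qquad i=1,2,\\
&\pa_t(\rho u)+\nabla_x\cdot(\rho u\otimes u)+\nabla_x\big(p_1(n_1)+p_2(n_2)\big)=0,\qquad\rho:=m_1n_1+m_2n_2.
\end{split}
\end{equation}
The entropy of $U^\e=(n_1^\e,n_2^\e,\rho^\e u^\e)$ relative to $U=(n_1,n_2,\rho u)$ is
\[
\eta(U^\e|U):=\frac{\rho^\e}2|u^\e-u|^2+\sum_{i=1}^2s_i(n_i^\e|n_i),\qquad
s_i(n_i^\e|n_i):=s_i(n_i^\e)-s_i(n_i)-s_i'(n_i)(n_i^\e-n_i)\ge0.
\]
We add the dissipation to it and work with
\[
\calF^\e(t):=\int_\Omega\big(\eta(U^\e|U)+D^\e\big)(t,x)\,dx.
\]

A \emph{weak solution} of \eqref{main} on $[0,T^*]$ is a pair $f_i^\e\ge0$, with mass and entropy bounded in time, such that
\begin{equation}\label{weak}
\bigg[\iintr\varphi f_i^\e\,dxdv\bigg]_0^t
=\int_0^t\iintr\Big(f_i^\e(\pa_t+v\cdot\nabla_x)\varphi+\frac1\e(\calM_i^\e-f_i^\e)\varphi\Big)\,dxdvdt'
\end{equation}
for $t\in[0,T^*]$ and $\varphi\in C_c^1([0,T^*]\times\Omega\times\R^n)$. This is the distributional formulation, written for the representative that is weakly continuous in time. As in \cite{CCHS25}, we assume the entropy inequality
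\begin{equation}\label{ent}
\iintr H(f^\e(t),v)\,dxdv+\frac1\e\int_0^t\int_\Omega D^\e\,dxdt'\le\iintr H(f^\e(0),v)\,dxdv.
\end{equation}
If \eqref{weak} and \eqref{ent} are assumed only for almost every $t$, the estimates below hold for almost every $t$, with the same proof.

\begin{theorem}\label{thm}
Let $1<\gamma_i\le\frac{n+2}n$, and let $(n_1,n_2,u)$ be a Lipschitz solution of \eqref{euler} on $[0,T^*]\times\Omega$ with $0<\lambda\le n_1,n_2\le\Lambda$. Let $f^\e$ be weak solutions of \eqref{main} satisfying \eqref{ent}. Then, for all $\e>0$ and $t\in[0,T^*]$,
\begin{equation}\label{stab}
\calF^\e(t)+\frac1{2\e}\int_0^t\int_\Omega D^\e\,dxdt'\le e^{2Kt}\big(\calF^\e(0)+K|\Omega|\e\big),
\end{equation}
where $K$ depends only on $n$, $m_i$, $\gamma_i$, $\lambda$, $\Lambda$, and $\|(n_1,n_2,u)\|_{W^{1,\infty}}$.

In particular, let $0<\theta\le1$, and suppose that the data are well prepared: for $0<\e\le1$,
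\begin{equation}\label{prep}
\int_\Omega D^\e(0,x)\,dx\lesssim\e^\theta,\qquad\int_\Omega\eta(U^\e|U)(0,x)\,dx\lesssim\e^\theta.
\end{equation}
Then $\int_\Omega\eta(U^\e|U)\,dx\lesssim\e^\theta$ uniformly on $[0,T^*]$ and, with $q_i:=\min\{\gamma_i,2\}$,
\begin{equation}\label{conv}
\begin{split}
\|n_i^\e-n_i\|_{L^\infty(0,T^*;L^{q_i})}&\lesssim\e^{\theta/2},\\
\|\rho^\e u^\e-\rho u\|_{L^\infty(0,T^*;L^1)}&\lesssim\e^{\theta/2},\\
\|\rho^\e u^\e\otimes u^\e-\rho u\otimes u\|_{L^\infty(0,T^*;L^1)}&\lesssim\e^{\theta/2}.
\end{split}
\end{equation}
\end{theorem}

\begin{remark}
Theorem 4.1 of \cite{CCHS25} is the case $\theta=\frac14$ and $\gamma_i\le2$, where $q_i=\gamma_i$. Three points in this comparison need comment.
\begin{enumerate}[label=(\roman*)]
\item \emph{Regularity.} The Euler solution in \cite{CCHS25} belongs to $L^\infty(0,T^*;H^k)$ with $k>\frac n2+1$. It is Lipschitz in $x$ by the Sobolev embedding, and then in $t$ by \eqref{euler} and $n_i\ge\lambda$.
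\item \emph{Domain.} The notation of \cite{CCHS25} also allows $\Omega=\R^n$. However, the theorem there assumes both that $n_i\ge\lambda$ and that $n_i(0)$ is integrable. These hypotheses can be met only on the torus, so no case is lost.
\item \emph{Initial data.} Only the first condition in \eqref{prep} is displayed in \cite[Theorem 4.1]{CCHS25}. The second is used in its proof as part of the well-preparedness, to bound the term called $J_1$. It cannot be omitted, since it is the conclusion at $t=0$. It holds trivially when the kinetic data have the Euler data as their moments.
\end{enumerate}
For the data $f_i^\e(0)=\calM_i[n_i(0),u(0)]$ we have $\calF^\e(0)=0$. Then $\theta=1$ is allowed, and the rate in \eqref{conv} is $\e^{1/2}$ instead of $\e^{1/8}$.
\end{remark}

From now on the hypotheses of Theorem \ref{thm} are in force. We abbreviate $\eta:=\eta(U^\e|U)$ and $\xi:=u^\e-u$, and $C$ denotes constants with the same dependence as $K$.

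\subsection{Evolution of the relative entropy}
Introduce the bounded vector fields
\[
a_i:=m_i(\pa_tu+u\cdot\nabla_xu)+\nabla_xs_i'(n_i),\qquad i=1,2.
\]
Since $n_i\nabla_xs_i'(n_i)=\nabla_xp_i(n_i)$, the momentum equation in \eqref{euler} says that
\begin{equation}\label{balance}
n_1a_1+n_2a_2=0.
\end{equation}

\begin{lemma}\label{lem_evol}
For $t\in[0,T^*]$, we have
\begin{equation}\label{evol}
\calF^\e(t)+\frac1\e\int_0^t\int_\Omega D^\e\,dxdt'\le\calF^\e(0)-\int_0^t\int_\Omega R\,dxdt',
\end{equation}
where $R=R_1+R_2+R_3$ and
\begin{align*}
R_1&:=\rho^\e\,\xi\otimes\xi:\nabla_xu+(\nabla_x\cdot u)\sum_{i=1}^2(\gamma_i-1)s_i(n_i^\e|n_i),\\
R_2&:=(n_1^\e a_1+n_2^\e a_2)\cdot\xi,\\
R_3&:=\sum_{i=1}^2\Big(a_i\cdot j_i+\big(P_i-p_i(n_i^\e)\I\big):\nabla_xu\Big).
\end{align*}
\end{lemma}

\begin{proof}
Set $\varphi_i:=s_i'(n_i)+m_iv\cdot u-\frac{m_i}2|u|^2$. By \eqref{H_split}, \eqref{D}, and $p_i=rs_i'-s_i$,
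\begin{equation}\label{three}
\eta+D^\e=\intr H(f^\e,v)\,dv-\sum_{i=1}^2\intr\varphi_if_i^\e\,dv+\sum_{i=1}^2p_i(n_i).
\end{equation}
We follow each term on the right in time. The first is governed by \eqref{ent}.

For the second, we take $\varphi=\varphi_i$ in \eqref{weak}. To justify this, mollify $\varphi_i$ in $(t,x)$, multiply it by a cutoff in $v$, and use dominated convergence. The cutoff commutes with $\pa_t+v\cdot\nabla_x$, and $(1+|v|^2)(f_i^\e+\calM_i^\e)$ is integrable by \eqref{D}. The relaxation terms cancel in the sum over $i$, because $(\calM_1^\e,\calM_2^\e)$ and $f^\e$ have the same densities and the same total momentum. Writing $v=u+(v-u)$ in the transport operator and using the continuity equation, we get
\[
(\pa_t+v\cdot\nabla_x)\varphi_i=-p_i'(n_i)\nabla_x\cdot u+a_i\cdot(v-u)+m_i(v-u)\otimes(v-u):\nabla_xu.
\]

For the third, the continuity equation gives
\[
\pa_tp_i(n_i)+\nabla_x\cdot\big(p_i(n_i)u\big)=\big(p_i(n_i)-n_ip_i'(n_i)\big)\nabla_x\cdot u.
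\]

Integrating \eqref{three} over $\Omega$, we thus obtain \eqref{evol} with
\begin{align*}
R&=\sum_{i=1}^2\intr\big(a_i\cdot(v-u)+m_i(v-u)\otimes(v-u):\nabla_xu\big)f_i^\e\,dv\\
&\quad-(\nabla_x\cdot u)\sum_{i=1}^2\big(p_i(n_i)+p_i'(n_i)(n_i^\e-n_i)\big).
\end{align*}
The $i$th term of the last sum equals $p_i(n_i^\e)-(\gamma_i-1)s_i(n_i^\e|n_i)$. Moreover, $v-u=(v-u^\e)+\xi$ and $m_1j_1+m_2j_2=0$ give
\[
\intr(v-u)f_i^\e\,dv=j_i+n_i^\e\xi,\qquad
\sum_{i=1}^2m_i\intr(v-u)\otimes(v-u)f_i^\e\,dv=P_1+P_2+\rho^\e\xi\otimes\xi.
\]
Hence $R=R_1+R_2+R_3$.
\end{proof}

\subsection{Pointwise bound on the remainder}
The terms $R_1$ and $R_2$ are macroscopic and will be bounded by $\eta$. The term $R_3$ contains exactly the two moments estimated in Lemma \ref{lem_key}.

\begin{lemma}\label{lem_rem}
Almost everywhere in $[0,T^*]\times\Omega$, we have
\begin{equation}\label{size}
n_i^\e+p_i(n_i^\e)\le C(1+\eta).
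\end{equation}
Moreover, there is a constant $K>0$ such that, for all $0<\tau\le\frac12$,
\begin{equation}\label{rem}
|R|\le K\Big(\eta+\frac{D^\e}\tau+\tau\Big).
\end{equation}
\end{lemma}

\begin{proof}
For $z\ge0$ and $\gamma>1$, the weighted arithmetic--geometric mean inequality gives $z^\gamma+2(\gamma-1)\sqrt z\ge(2\gamma-1)z$. With $z_i:=n_i^\e/n_i$, it follows that
\begin{equation}\label{hell}
\eta\ge s_i(n_i^\e|n_i)=p_i(n_i)\,\frac{z_i^{\gamma_i}-1-\gamma_i(z_i-1)}{\gamma_i-1}\ge p_i(\lambda)\big(\sqrt{z_i}-1\big)^2.
\end{equation}
In particular, $n_i^\e\le C(1+\eta)$. Since $s_i(n_i^\e)\le s_i(n_i^\e|n_i)+s_i'(\Lambda)n_i^\e$, this proves \eqref{size}.

The bound $|R_1|\le C\eta$ is immediate. By \eqref{balance}, $R_2=(z_1-z_2)\,n_1a_1\cdot\xi$. Using $z_i\le\rho^\e/(m_i\lambda)$ and \eqref{hell}, we find
\[
|R_2|\le C\big(\sqrt{z_1}+\sqrt{z_2}\big)|\xi|\,\big|\sqrt{z_1}-\sqrt{z_2}\big|\le C\sqrt{\rho^\e}\,|\xi|\sqrt\eta\le C\eta.
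\]
Finally, Lemma \ref{lem_key}, \eqref{D}, and \eqref{size} give
\[
|R_3|\le C\sum_{i=1}^2\Big(\frac{\delta_i}\tau+\tau\big(n_i^\e+p_i(n_i^\e)\big)\Big)\le C\Big(\frac{D^\e}\tau+\tau+\eta\Big).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm}}
We choose $\tau=\min\{2K\e,\frac12\}$ in \eqref{rem}. Then $\frac K\tau\le\frac1{2\e}+2K$, and so
\[
|R|\le\frac{D^\e}{2\e}+2K\big(\eta+D^\e+K\e\big).
\]
The first term is absorbed by the left-hand side of \eqref{evol}. Consequently, the function
\[
Y(t):=\calF^\e(t)+\frac1{2\e}\int_0^t\int_\Omega D^\e\,dxdt'+K|\Omega|\e,
\]
which is bounded by \eqref{ent} and \eqref{three}, satisfies $Y(t)\le Y(0)+2K\int_0^tY\,dt'$. Gr\"onwall's lemma gives \eqref{stab}.

Assume now \eqref{prep}. Then $\|\eta\|_{L^1(\Omega)}\lesssim\e^\theta$ uniformly in time, and \eqref{size} bounds $n_i^\e$ in $L^{\gamma_i}(\Omega)$ uniformly in $t$ and $\e\le1$. To pass to \eqref{conv}, we use Taylor's formula
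\[
s_i(n_i^\e|n_i)=(n_i^\e-n_i)^2\int_0^1(1-\sigma)\,s_i''\big((1-\sigma)n_i+\sigma n_i^\e\big)\,d\sigma.
\]
For $\sigma\le\frac12$, the argument of $s_i''$ lies in $[\frac\lambda2,n_i^\e+n_i]$. On this interval $s_i''\ge C^{-1}(n_i^\e+n_i)^{q_i-2}$, because $s_i''(r)$ is a positive multiple of $r^{\gamma_i-2}$. Thus $|n_i^\e-n_i|\le C(n_i^\e+n_i)^{1-q_i/2}\sqrt\eta$, and H\"older's inequality yields
\[
\|n_i^\e-n_i\|_{L^{q_i}}\le C\|n_i^\e+n_i\|_{L^{q_i}}^{1-q_i/2}\|\eta\|_{L^1}^{1/2}\lesssim\e^{\theta/2}.
\]
Lastly, substituting $u^\e=u+\xi$ and recalling that $\rho^\e|\xi|^2\le2\eta$, we have
\[
|\rho^\e u^\e-\rho u|+|\rho^\e u^\e\otimes u^\e-\rho u\otimes u|\le C\big(|\rho^\e-\rho|+\sqrt{\rho^\e\eta}+\eta\big).
\]
By the density estimate and the Cauchy--Schwarz inequality, the right-hand side is $O(\e^{\theta/2})$ in $L^1(\Omega)$. This proves \eqref{conv}. \qed

\begin{remark}
Unequal constant collision frequencies $\nu_1,\nu_2>0$ require no new argument. In that case the right-hand side of \eqref{main} is $\frac{\nu_i}\e(\calM_i[n_i^\e,\tilde u]-f_i^\e)$, where $\tilde u$ is defined by $\sum_i\nu_im_i\intr(v-\tilde u)f_i^\e\,dv=0$. These terms still cancel in the proof of Lemma \ref{lem_evol}. The dissipation in the entropy inequality becomes $\nu_1\tilde\delta_1+\nu_2\tilde\delta_2$, where $\tilde\delta_i\ge0$ is the quantity $\delta$ of Lemma \ref{lem_key} for $f_i^\e(\cdot+\tilde u)$. Since
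\[
\tilde\delta_1+\tilde\delta_2=D^\e+\frac{\rho^\e}2|\tilde u-u^\e|^2\ge D^\e,
\]
that inequality implies \eqref{ent}, and hence \eqref{stab}, with $\e/\min\{\nu_1,\nu_2\}$ in place of $\e$.
\end{remark}

\appendix
\section{On the normalization of truncated Maxwellians}\label{app}

We verify \eqref{norm}, again omitting the index $i$. The case $r=0$ is trivial. For $r>0$ and $\alpha\ge0$, scaling and polar coordinates give
\begin{align*}
I_\alpha:=\intr\big(2s'(r)-m|v|^2\big)_+^\alpha\,dv
&=\frac{(2s'(r))^{\alpha+\frac n2}}{m^{n/2}}\,\frac{\pi^{n/2}}{\Gamma(\frac n2)}\int_0^1(1-y)^\alpha y^{\frac n2-1}\,dy\\
&=\frac{(2s'(r))^{\alpha+\frac n2}}{m^{n/2}}\,\frac{\pi^{n/2}\,\Gamma(\alpha+1)}{\Gamma(\alpha+1+\frac n2)}.
\end{align*}
We have $\frac d2+\frac n2=\frac1{\gamma-1}$ and $(2s'(r))^{\frac1{\gamma-1}}=\big(\frac{2\gamma}{\gamma-1}\big)^{\frac1{\gamma-1}}m^{n/2}r$. The definition of $c$ therefore gives $cI_{d/2}=r$, which is the first identity. Furthermore,
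\[
\frac{I_{d/2+1}}{I_{d/2}}=\frac{\frac d2+1}{\frac\gamma{\gamma-1}}\,2s'(r)=(d+2)\frac{p(r)}r.
\]
Hence $\frac c{d+2}I_{d/2+1}=p(r)$, which is the second.

\end{document}
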